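# The parabolic Anderson model with partially duplicated potential in dimensions two and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muirhead, Pymar and Sidorova found the transition between one-site and two-site localisation in the one-dimensional parabolic Anderson model with partially duplicated Pareto($\alpha$) potential, and left $d\ge2$ open. We determine the phase diagram for all $d\ge2$ and all $\alpha>d$. In dimension two the critical exponent is $\alpha=8$, and the critical probability of non-duplication at distance $k$ has order $k^{8/\alpha-1}$. In dimensions three and higher there is no such transition.

## 1. Introduction

### The model

Write $|x|$ for the $\ell^1$ norm on $\mathbb Z^d$ and $B(x,k)$ for the closed ball. Fix a reflection $x^*=(-x_1,\pm x_2,\dots,\pm x_d)$, with any choice of signs. Fix $\alpha>d$ and a function $q:\mathbb N\to[0,1]$ with $q(k)\to1-p$.

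The potential $\xi$ is independent across the sets $\{x,x^*\}$, and $\mathbb P(\xi(x)>s)=s^{-\alpha}$ for $s\ge1$. If $x\ne x^*$, the values $\xi(x)$ and $\xi(x^*)$ are independent with probability $q(|x|)$ and equal otherwise. Let $u$ be the Feynman–Kac solution of
$$\partial_tu=\Delta u+\xi u,\qquad u(0,\cdot)=\mathbf 1_{\{0\}},$$
and let $U(t)=\sum_xu(t,x)$. The model *completely localises* if $\max_xu(t,x)/U(t)\to1$ in probability.

### Known results

The i.i.d. model, $q\equiv1$, completely localises in every dimension [KLMS].

For $d=1$ and constant $q\in(0,1)$, complete localisation holds if and only if $\alpha\ge2$ [MPS1]. For $d=1$, $\alpha\ge2$ and $q$ eventually decreasing to zero, [MPS2] shows that the critical size of $\sum_{k\le n}q(k)$ is $n^{2/\alpha}$, or $n/\log n$ if $\alpha=2$. Below this scale two sites share the mass evenly. At this scale the log-ratio of their masses has a mixed Gaussian limit. Above it the model completely localises.

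Both papers leave $d\ge2$ open, because the log-ratio is then no longer approximated by a sum of independent variables. The closest result for $d\ge2$ is due to Sidorova [S]. For the i.i.d. model with $d<\alpha<2d$, she expresses $\log U(t)$, up to $o(1)$, explicitly in terms of the localisation site and its potential. Only shortest paths matter in that range, and $\alpha\ge2d$ is left open.

### New results

For large $t$, define $a$ and $r$ by $a^{\alpha/d-1}\log a=t$ and $r=a^{\alpha/d}$. Thus $ta=r\log a$. Let $Z=Z_t$ maximise
$$\Psi(x)=\xi(x)/a-|x|/r,$$
with ties broken by any fixed rule. Put $\rho=\lfloor(\alpha-d)/(2d)\rfloor$ and
$$\mathcal D_t=\{\xi(x)=\xi(x^*)\text{ for all }x\in B(Z,\rho)\},\qquad \Lambda_t=\log\frac{u(t,Z)}{u(t,Z^*)}.$$

**Theorem 1.** Let $d\ge2$ and $\alpha>d$. As $t\to\infty$,
$$\frac{u(t,Z)+u(t,Z^*)}{U(t)}\to1\ \text{ in probability},\qquad \mathbb P(\mathcal D_t)\to\frac{p^{|B(0,\rho)|}}{2-p},$$
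and $\mathbb P(\mathcal D_t^c,\ |\Lambda_t|\le K)\to0$ for every $K$. If $p>0$, the following hold conditionally on $\mathcal D_t$.

1. **Subcritical case.** If $d\ge3$, or if $d=2$ and $q(k)\ll k^{8/\alpha-1}$, then $\Lambda_t\to0$ in probability. The condition on $q$ is automatic when $\alpha<8$.
2. **Critical case.** If $d=2$ and $q(k)\asymp k^{8/\alpha-1}$, then $\Lambda_t$ is tight and no subsequence tends to $0$ in probability. If $\alpha>8$, every subsequential limit has the form $\sqrt{2V}\,\mathsf N$, where $0<V<\infty$ almost surely and $\mathsf N$ is an independent standard normal variable.
3. **Supercritical case.** If $d=2$ and $q(k)\gg k^{8/\alpha-1}$, then $|\Lambda_t|\to\infty$ in probability.

In particular, for $d\ge2$ and constant $q\in(0,1)$, **complete localisation holds if and only if $d=2$ and $\alpha>8$**. For $d\ge3$, any $q(k)\to0$ gives an even split between two sites. No monotonicity of $q$ is needed. We do not identify the law of $V$, nor the limit at $\alpha=8$.

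The proof also gives the exact range of the self-averaging found in [S], though with a less explicit centring. Let $\mathcal H_t$ be the $\sigma$-algebra generated by $Z$ and the potential on $B(Z,\rho)\cup B(Z^*,\rho)$.

**Theorem 2.** Let $d\ge2$ and $q\equiv1$. There are $\mathcal H_t$-measurable variables $Y_t$ with $\log U(t)-Y_t\to0$ in probability if and only if $d\ge3$ or $\alpha<8$. In that case $Y_t$ can be chosen to depend only on $Z$ and $\xi|_{B(Z,\rho)}$.

### Method

We reduce $\Lambda_t$ to the change in the free energy of a polymer when part of its environment is resampled. The polymer has length $n\asymp r$ and inverse temperature $\beta\asymp n^{-d/\alpha}$. The exponent $8$ comes from the length scale $\beta^{-4}$ of planar directed polymers [La, AKQ].

Our polymer is not directed. We handle its backward steps by permuting steps across cut levels, a variant of the renewal decomposition in [IV].

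The main step, for $d=2$ and $\alpha>8$, is to show that two replicas stay within distance $O(\beta^{-2})$ most of the time. This combines integration by parts, a familiar tool for overlaps (see [Ba]), with multiscale affine approximation in the spirit of [Do]. We also borrow the concentration approach to negative moments [CH] and the idea of second-order Poincaré inequalities [Ch]. The radius $\rho$ is the analogue of the radius of influence in [FM].

Besides textbook inequalities, we use Hoeffding's inequality for sampling without replacement [Ho] and Talagrand's inequality [Ta]. The latter says that, for a product measure,
$$\mathbb P(A)\,\mathbb P(d_T(v,A)\ge s)\le e^{-s^2/4},\qquad d_T(v,A)=\sup_{\|c\|_2\le1}\ \inf_{\tilde v\in A}\sum_{x:\,v_x\ne\tilde v_x}c_x .$$

Sections 2–5 treat the polymer. Section 6 deduces Theorems 1 and 2.

## 2. The polymer

Fix $c_0>0$ and consider any sequence of pairs $(z,\beta)$ with $n=|z|\to\infty$ and
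$$\min_iz_i\ge c_0n,\qquad c_0\le\beta n^{d/\alpha}\le1/c_0.\tag{1}$$
Constants may depend on $d,\alpha,c_0$, and $n$ is always large. Put
$$\varepsilon=n^{-1/(8\alpha^2)},\qquad m=\lceil\log^6n\rceil,\qquad \operatorname{lev}(x)=x_1+\dots+x_d .$$
We call $\operatorname{lev}(x)$ the *level* of $x$. The steps $e_i$ are *forward* and the steps $-e_i$ are *backward*.

For a nearest-neighbour path $\gamma$ from $0$ to $z$ of length $|\gamma|$, let $\ell_x=\#\{i<|\gamma|:\gamma_i=x\}$. Let $\gamma(k)$ be its first site on level $k$. For a field $v:\mathbb Z^d\to[0,2\varepsilon]$, set
$$w(\gamma)=\beta^{|\gamma|}e^{\sum_x\ell_xv_x},\qquad \mathcal Z=\sum_\gamma w(\gamma),\qquad\bar\mu(\gamma)=w(\gamma)/\mathcal Z .$$

A *block* is a set of consecutive steps. For a constant $B_0$, call $\gamma$ *regular* if:

- **(R1)** $|\gamma|\le2n$, and every block of $k\ge m$ steps contains each $e_i$ at least $c_0k/2$ times;
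- **(R2)** every block of $m$ steps contains at most $B_0$ backward steps;
- **(R3)** every block of $k$ steps contains at most $B_0\beta^2k+\log^2n$ backward steps.

**Lemma 3.** For suitable $B_0$ and every field, $\bar\mu(\gamma\text{ is not regular})\le n^{-20}$.

*Proof.* We have $\mathcal Z\ge\beta^n$, and the paths of length $k$ have total weight at most $(4d\beta)^k$. So $|\gamma|\le n+Cn/\log n$ except with probability $e^{-n}$. On this event each $e_i$ has overall frequency at least $c_0-o(1)$.

Take blocks $J\subset I$ with $|J|\ge\max(m,|I|/2)$. Condition on the length, the steps outside $I$, and the multiset of steps in $I$. The arrangement in $I$ then has density at most $e^{2\varepsilon|I|}$ with respect to the uniform one. By Hoeffding's inequality, the frequency of $e_i$ in $J$ falls below that in $I$ by $\log^{-4/2}n=\log^{-2}n$ with probability at most
$$\exp(2\varepsilon|I|-2|J|\log^{-4}n)\le e^{-\log^2n}.$$
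Every block of at least $m$ steps is reached from the whole path by $O(\log n)$ such inclusions. A union bound shows that (R1) fails with superpolynomially small probability.

Next, for $k\le\log^2n$ and distinct times $t_1,\dots,t_k$, we claim that
$$\bar\mu(\text{(R1) holds and steps }t_1,\dots,t_k\text{ are backward})\le(C\beta^2)^k.\tag{2}$$
Pair these steps with distinct opposite steps, each at most $m$ steps away. By (R1) there are at least $(c_0m/4)^k$ choices. Delete the $k$ pairs. Only $O(km)$ visits change, so the new path has weight at least $\frac12\beta^{-2k}w(\gamma)$. Each path arises in at most $(2dm)^k$ ways from this operation. This proves (2).

Taking $k=B_0$ large in (2), a union bound gives (R2). Taking $k=\lfloor\log^2n\rfloor$, we see that on (R1) the number of backward steps in a block of length $j$ has $k$-th factorial moment at most $(Cj\beta^2)^k$. It therefore exceeds $eCj\beta^2+k$ with probability at most $e^{-k}$. This gives (R3). ∎

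By (R2), two visits of a regular path to the same level are at most $2B_0$ steps apart. In particular it visits each level at most $2B_0+1$ times.

Let $\mu$ be $\bar\mu$ conditioned on regularity, and put
$$F(v)=\log\sum_{\gamma\text{ regular}}w(\gamma),\qquad\mu_x=\mu(\ell_x).$$
With $\partial_x=\partial/\partial v_x$, we have $\partial_xF=\mu_x$ and $\partial_x\mu(f)=\operatorname{Cov}_\mu(f,\ell_x)$. Moreover,
$$\text{changing one }v_x\text{ multiplies each }\mu(\gamma)\text{ by }1+O(\varepsilon).\tag{3}$$

Now let $\zeta$ be an i.i.d. Pareto($\alpha$) field. Let $\mathcal E$ be an independent random set that contains each $x$ independently with probability
$$q_x=q(|x|)\mathbf 1\{\operatorname{lev}(x)\ge m\}.$$
Obtain $\zeta'$ by resampling $\zeta$ on $\mathcal E$. Set
$$\psi(s)=-\log(1-\min(\beta s,\varepsilon)),\qquad v=\psi(\zeta),\qquad v'=\psi(\zeta'),$$
and write $\omega_x=v_x-\mathbb Ev_x$ and $\sigma^2=\operatorname{Var}v_x$. Since $v_x\le2\beta\zeta_x$ and $\alpha>2$, dominated convergence gives $\sigma^2\asymp\mathbb Ev_x^2\asymp\beta^2$.

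**Theorem 4.** Along any sequence satisfying (1), the variable $\Lambda=F(v)-F(v')$ satisfies statements 1–3 of Theorem 1, with $p=0$ allowed. In the critical case with $\alpha>8$, the variable $V=\sigma^2\sum_xq_x\mu_x^2$ is tight in $(0,\infty)$, and $\mathbb Ee^{is\Lambda}-\mathbb Ee^{-s^2V}\to0$ for every real $s$.

## 3. Estimates in a slab

If $d\ge3$, put $L=n$ and $g=\log n$. If $d=2$, put $L=\min(n,\lfloor\theta\beta^{-4}\rfloor)$ and $g=\sqrt L$. The small constant $\theta$ is fixed in Lemma 6. In all cases $\beta^2g\le\sqrt\theta$.

Let $N=\lfloor n/L\rfloor$, $k_j=jL$ for $j<N$, and $k_N=n$. The *slab* $\Sigma_j$ consists of the levels in $[k_{j-1},k_j)$. We add the negative levels to $\Sigma_1$ and the levels $\ge n$ to $\Sigma_N$.

A step from level $k$ to level $k+1$ is *free* if it is the only step of the path between these two levels, in either direction. It belongs to slab $j$ if $k_{j-1}\le k<k_j$.

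Fix $j$. Partition the paths into *classes* by allowing permutations of the directions of the free steps of slab $j$. Such a permutation preserves the sequence of levels. It rigidly translates the portions of the path between consecutive free steps, and these portions occupy disjoint sets of levels. It therefore preserves the local times outside $\Sigma_j$, the sites $\gamma(k_{j-1})$ and $\gamma(k_j)$, and the multiset of local times on each level. Consequently, **the average of $w(\gamma)$ over the field in $\Sigma_j$ is constant on each class.**

Write $P_S$ for the uniform law on a class $S$, and call $S$ *good* if it contains a regular path. In a regular path every non-free step lies within $2B_0+1$ steps of a backward step. So in a good class, runs of non-free steps have bounded length. The slab has $M\asymp L$ free steps, and each $e_i$ has frequency at least $c_0/4$ among them.

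**Lemma 5.** There are $c,C>0$, independent of $\theta$, with the following property. If $S$ is good and a set $H$ has at most $3(2B_0+1)$ sites on each level, then
$$E_S\exp(c|\gamma\cap H\cap\Sigma_j|/g)\le C.$$

*Proof.* Let $Y_i$ be the sum of the first $i$ free steps of the slab. The intersection has size at most $C\sum_{i=0}^M\mathbf 1\{Y_i\in H_i\}$, where the sets $H_i$ have bounded size and depend only on $S$ and $H$.

Suppose first that the steps are i.i.d., with their empirical frequencies as probabilities. Then $\sup_yP(Y_i=y)\le C(1+i)^{-(d-1)/2}$. From any time and position, the expected number of remaining hits is thus at most $Cg$. By the Markov property, the number of hits has $k$-th moment at most $k!(Cg)^k$.

The law $P_S$ is this i.i.d. law conditioned on $Y_M$ being equal to its mean. By the local limit theorem, the first $\lceil M/2\rceil$ steps have bounded density with respect to the i.i.d. law. The same holds for the last half, read backwards. Cauchy–Schwarz completes the proof. ∎

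Define
$$\hat w(\gamma)=\prod_{x\in\Sigma_j}\frac{e^{\ell_xv_x}}{\mathbb Ee^{\ell_xv_x}}.$$
For good classes $S,S'$ and a non-random function $f\ge0$ on $S\times S'$, let
$$Y_f=E_S\otimes E_{S'}[f\,\hat w(\gamma)\hat w(\gamma')].$$
We write $Y_A$ when $f=\mathbf 1_A$.

**Lemma 6.** If $\theta$ is small enough, then:

(a) $\mathbb EY_f^2\le C\,E_S\otimes E_{S'}[f^2]$;

(b) if $P_S\otimes P_{S'}(A)\ge\chi>0$, then $\mathbb EY_A^{-k}\le C(\chi,k)$ for every $k>0$.

*Proof.* For bounded $l$ we have $\log\mathbb Ee^{lv_x}=l\,\mathbb Ev_x+O(\beta^2)$. So for four paths in good classes,
$$\mathbb E\prod_{i\le4}\hat w(\gamma^i)\le e^{C\beta^2I},$$
where $I$ counts the sites of $\Sigma_j$ visited by at least two of them. Applying Lemma 5 to one path at a time gives $Ee^{cI/g}\le C$. For small $\theta$, Cauchy–Schwarz yields (a).

For (b), write $Y=Y_A$. The two weights are increasing in $v$, hence positively correlated, so $\mathbb EY\ge\chi$. By (a) and the Paley–Zygmund inequality, $\mathbb P(Y\ge\chi/2)\ge c(\chi)$. Also
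$$\mathbb E\sum_x(v_x\partial_xY)^2\le C\beta^2E[Ie^{C\beta^2I}]\le C.$$
So for some $K=K(\chi)$, with probability at least $c(\chi)/2$, both $Y\ge\chi/2$ and $\sum_x(v_x\partial_x\log Y)^2\le K^2$.

Since $\log Y$ is convex and increasing, any such $v$ and any field $\tilde v\ge0$ satisfy
$$\log Y(\tilde v)\ge\log(\chi/2)-\sum_{x:\,\tilde v_x\ne v_x}v_x\partial_x\log Y(v).$$
Thus $d_T(v,\{Y\le\frac\chi2e^{-s}\})\ge s/K$. Talagrand's inequality gives $\mathbb P(Y\le\frac\chi2e^{-s})\le C(\chi)e^{-s^2/(4K^2)}$. ∎

For two paths, let $R_j=\sum_{x\in\Sigma_j}\ell_x\ell_x'$.

**Lemma 7.** We have
$$\mathbb E\mu^{\otimes2}(R_j^k)\le C_kg^k,\qquad \mathbb EF\ge\log\mathbb E\mathcal Z-CN,\qquad\mathbb E(\mathcal Z/\mathbb E\mathcal Z)^4\le C^N .$$
In particular, $\sum_{x\in\Sigma_j}\mathbb E\mu_x^2\le Cg$.

*Proof.* Let $\nu$ be the probability measure on classes obtained by averaging their weights over the field in $\Sigma_j$ and normalising. It is independent of that field. With $W_S=E_S\hat w$, we have
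$$\bar\mu(\gamma)=\frac{\nu(S)P_S(\gamma)\hat w(\gamma)}W\quad(\gamma\in S),\qquad W=\sum_S\nu(S)W_S.\tag{4}$$
Lemma 3 holds for every field, so the good classes carry at least half of $\nu$ and at least half of $W$. When $S'=S$ we have $Y_1=W_S^2$. Lemma 6 and Jensen's inequality therefore give, conditionally on the field outside $\Sigma_j$,
$$\mathbb EW^4\le C,\qquad\mathbb EW^{-k}\le C_k.\tag{5}$$
By (4),
$$\mu^{\otimes2}(R_j^k)\le4W^{-2}\sum_{S,S'\text{ good}}\nu(S)\nu(S')Y_{R_j^k}.$$
The first bound follows from Cauchy–Schwarz, (5), and Lemmas 5 and 6(a).

For the other bounds, let $\mathcal Z_j$ be the conditional expectation of $\mathcal Z$ given the first $j$ slabs. The ratio $\mathcal Z_j/\mathcal Z_{j-1}$ has the same form as $W$, with $\nu$ now determined by the earlier slabs. So it satisfies (5) conditionally on those slabs. Multiplying the ratios gives both bounds, since $F\ge\log\mathcal Z-\log2$. ∎

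## 4. Two replicas in the plane

Let $d=2$ and $\alpha\ge8$. Then
$$L\asymp\beta^{-4},\qquad N\asymp n^{1-8/\alpha}.$$
By (R3), a regular path has $O(\beta^2L)=O(\sqrt L)$ non-free steps in each slab. Define the transversal coordinate
$$\pi(x)=\big(x_1-\operatorname{lev}(x)z_1/n\big)/\sqrt L.$$

Let $\mathbf P(\gamma)=\mathbb Ew(\gamma)/\mathbb E\mathcal Z$ be the annealed law. It is invariant under permutations of *all* the free steps. Since $\pi(z)=0$, every orbit containing a regular path has the following property:
$$\begin{gathered}\text{the average }\pi\text{-increment of the free steps is }O(1/L),\\ \text{and the non-free steps move }\pi\text{ by }O(1)\text{ per slab.}\end{gathered}\tag{6}$$

For the rest of this section assume $\alpha>8$. Put $X_j=\pi(\gamma(k_j))$. Let $O_j$ be the oscillation of $\pi$ on $(\gamma\cap\Sigma_j)\cup\{\gamma(k_j)\}$, and let $Q=\sum_jO_j^2$.

**Lemma 8.** $\mathbb E\mu(Q)\le CN$.

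*Proof.* Condition $\mathbf P$ on an orbit containing a regular path. The free steps are then i.i.d. steps conditioned on the most likely value of their sum, an event of probability at least $1/(n+1)$.

Under the i.i.d. law, (6) bounds $O_j$ by a constant plus twice the maximal absolute centred partial sum of $\pi$-increments in slab $j$. These maxima are independent, and they are uniformly sub-Gaussian by Hoeffding's maximal inequality. Hence $\mathbf E[e^{cQ};\text{regular}]\le(n+1)C^N$.

By Jensen's inequality, Lemma 7 and $\log n=o(N)$,
$$c\,\mathbb E\mu(Q)\le\mathbb E\log\mu(e^{cQ})\le\log\mathbf E[e^{cQ};\text{regular}]+\log\mathbb E\mathcal Z-\mathbb EF\le CN.\qquad∎$$

**Proposition 9.**
$$\lim_{K\to\infty}\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\mathbb E\mu^{\otimes2}\big(|\gamma(k)-\gamma'(k)|>K\sqrt L\big)=0 .$$

*Proof.* We enclose most of $\gamma$ in a corridor drawn from a small family, and then show that $\gamma'$ must follow the same corridor.

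*Step 1: the path is nearly linear on some scale.* Set $X_j=X_N$ for $j>N$. For $K=2^k$, let $X^K$ be the linear interpolation of $X$ between multiples of $K$. Its increments are the averages of the increments of $X$ over dyadic blocks.

The increment sequences of $X^{2^{i-1}}-X^{2^i}$, $i\ge1$, are therefore orthogonal in $\ell^2$. Their norms $d_i$ satisfy $\sum_id_i^2\le Q$. Since $X^{2^{i-1}}-X^{2^i}$ vanishes at multiples of $2^i$, its own norm is at most $2^id_i$. Young's convolution inequality gives
$$\sum_{k\ge1}4^{-k}\|X-X^{2^k}\|_2^2\le\sum_{k\ge1}\Big(\sum_{i\le k}2^{i-k}d_i\Big)^2\le4Q.$$
Fix a small $\eta>0$. By Lemma 8 there is a non-random dyadic $K$, with $\eta^{-2}\le K\le C(\eta)$, such that
$$\mathbb E\mu\big(\|X-X^K\|_2^2\big)\le\eta^3K^2N.\tag{7}$$

*Step 2: corridors.* Round each $X_{iK}$ down to a multiple of $\eta K$, and interpolate linearly to obtain $\hat X$. If $Q\le N/\eta$, define
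$$T(\gamma)=\bigcup_j\{x:k_{j-1}\le\operatorname{lev}(x)<k_j,\ |\pi(x)-\hat X_j|\le3\eta K\}.$$
Otherwise let $T(\gamma)=\emptyset$.

In the first case, the visits of $\gamma$ to levels in $[k_{j-1},k_j)$ lie in $T(\gamma)$ unless $O_j>\eta K$ or $|X_j-X_j^K|>\eta K$. Write $\ell(A)=\sum_{x\in A}\ell_x$. Markov's inequality, (7) and Lemma 8 give
$$\mathbb E\mu\big(\ell(T(\gamma)^c)\big)\le C\eta n.\tag{8}$$

A nonempty corridor is specified by $J=\lceil N/K\rceil$ integer increments. Their absolute values sum to at most $\sqrt{NQ}/(\eta K)+J\le2\eta^{-3/2}J$. So there are at most $\exp(C(N/K)\log(1/\eta))$ corridors, and each has at most $Cn\eta K\sqrt L$ sites. Note that $K$ cancels in the product of the entropy and the volume.

Since $|\omega_x|\le2\varepsilon$ and $N\sqrt L\asymp\beta^2n$, Bernstein's inequality gives
$$\mathbb E\max_T\sum_{x\in T}\omega_x\le C\beta\sqrt{nN\sqrt L\,\eta\log(1/\eta)}+C\varepsilon N\log(1/\eta)\le C\beta^2n\sqrt{\eta\log(1/\eta)}\tag{9}$$
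for large $n$.

*Step 3: integration by parts.* Let $f_x=\mu(x\in T(\gamma))$. Then
$$\partial_xf_x=\mu^{\otimes2}\big(\mathbf 1\{x\in T(\gamma)\}(\ell_x-\ell'_x)\big),\qquad|\partial_x^2f_x|\le C\mu_x.$$
If $\tilde v_x$ is an independent copy of $v_x$, then $\mathbb E[\omega_xf_x]=\frac12\mathbb E[(v_x-\tilde v_x)(f_x(v_x)-f_x(\tilde v_x))]$. By the mean value theorem and (3),
$$\mathbb E[\omega_xf_x]=\sigma^2\,\mathbb E\partial_xf_x+O(\varepsilon\sigma^2\,\mathbb E\mu_x).$$
Sum over $x$. The left side is bounded by (9). Since $|\gamma|$ and $|\gamma'|$ have the same mean, we obtain
$$\mathbb E\mu^{\otimes2}\big(\ell'(T(\gamma)^c)-\ell(T(\gamma)^c)\big)\le Cn\sqrt{\eta\log(1/\eta)}+C\varepsilon n.$$
Together with (8), this shows that $\gamma(k)$ and $\gamma'(k)$ both lie in $T(\gamma)$ for all but an expected fraction $C\sqrt{\eta\log(1/\eta)}+o(1)$ of the levels. When they do, they are within distance $C(\eta)\sqrt L$. Let $\eta\to0$. ∎

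Let $\Sigma_{\rm mid}$ be the set of sites with $|x|\le2n$ and level in $[n/3,2n/3]$. For $K\ge1$ and $0\le k<n$, the inequality $2\mu_x\mu_y\le\mu_x^2+\mu_y^2$ gives
$$\mu^{\otimes2}\big(|\gamma(k)-\gamma'(k)|\le K\sqrt L\big)\le CK\sqrt L\sum_{\operatorname{lev}(x)=k}\mu_x^2.$$
Since $\sigma^2n/\sqrt L\asymp N$, Proposition 9 and Markov's inequality imply
$$\lim_{s\downarrow0}\limsup_{n\to\infty}\mathbb P\Big(\frac{\sigma^2}N\sum_{x\in\Sigma_{\rm mid}}\mu_x^2\le s\Big)=0.\tag{10}$$

Let $A_j$ be the event that $\gamma(k)=\gamma'(k)$ for some $k\in[k_{j-1},k_j)$.

**Lemma 10.** Fix $\delta>0$. Uniformly over sets $\mathcal J$ of at least $\delta N$ slab indices,
$$\mathbb E\bar\mu^{\otimes2}\Big(\bigcap_{j\in\mathcal J}A_j^c\Big)\to0.$$

*Proof.* Say that slab $j$ is *close* if the classes $S,S'$ of the two paths are good, and $X_{j-1},X_j,X'_{j-1},X'_j$ are within $K$ of each other. This depends only on $S$ and $S'$. By Lemmas 3 and 8 and Proposition 9, the expected fraction of slabs that are not close tends to $0$ as $n\to\infty$ and then $K\to\infty$.

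Take a close pair of classes and a level $k$ in the middle third of the slab. Under $P_S\otimes P_{S'}$, the first coordinates of $\gamma(k)$ and $\gamma'(k)$ are independent shifted hypergeometric variables. Their variances have order $L$, and their means differ by $O((K+1)\sqrt L)$. By Stirling's formula they agree with probability at least $c(K)/\sqrt L$.

The number of levels where the paths agree thus has mean at least $c(K)\sqrt L$. Its second moment is $O(L)$ by Lemma 5. Hence $P_S\otimes P_{S'}(A_j)\ge\chi(K)>0$.

Let $p_j=\bar\mu^{\otimes2}(A_j\mid S,S')=Y_{A_j}/Y_1$. For a fixed close pair, Lemma 6 gives
$$\mathbb P(p_j\le s)\le s\,\mathbb E[Y_1/Y_{A_j}]\le C(K)s.$$
By (4), (5) and Hölder's inequality,
$$\mathbb E\bar\mu^{\otimes2}(j\text{ is close},\ p_j\le s)=\mathbb E\sum_{(S,S')\text{ close}}\nu(S)\nu(S')W^{-2}Y_1\mathbf 1\{p_j\le s\}\le C(K)s^{1/4}.$$
So the expected fraction of slabs with $p_j\le s$ tends to $0$ as $n\to\infty$ and then $s\to0$.

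Finally, condition on the orbits of the two paths under permutations within every slab. The weights factorise over slabs, so the events $A_j$ become independent, with probabilities $p_j$. The probability in the lemma is therefore at most
$$\mathbb E\bar\mu^{\otimes2}\big(\#\{j:p_j\le s\}\ge\delta N/2\big)+(1-s)^{\delta N/2}.$$
Let $n\to\infty$ and then $s\to0$. ∎

**Lemma 11.** Let $\Gamma_{xy}=\sup_{v_y}|\partial_y\mu_x|$. The quantity
$$\sigma^4\sum_{x\in\Sigma_j,\,y\in\Sigma_{j'}}\mathbb E\Gamma_{xy}^2$$
is bounded uniformly in $j,j'$. For each $\delta>0$, it tends to $0$ uniformly over $|j-j'|\ge\delta N$.

*Proof.* Both $|\partial_y\mu_x|$ and $|\partial_y^2\mu_x|$ are at most $C(\mu(\ell_x\ell_y)+\mu_x\mu_y)$. The squares of this bound sum to at most
$$C\mu^{\otimes2}(R_jR_{j'})+C\mu^{\otimes2}(R_j)\,\mu^{\otimes2}(R_{j'}),$$
which has mean $O(L)$ by Lemma 7. Since $\sigma^4L\asymp1$, this and (3) prove boundedness. They also show that replacing $\Gamma_{xy}$ by $|\operatorname{Cov}_\mu(\ell_x,\ell_y)|$ changes the quantity by $O(\varepsilon)$.

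By symmetry of the covariance, suppose $j'\ge j+\delta N$. Let $\mathcal N=\bigcap_{j+2\le i<j'}A_i^c$. Outside $\mathcal N$, exchange the futures of the two paths at the lowest level $k$ of these slabs where $\gamma(k)=\gamma'(k)$. This is an involution preserving $\bar\mu^{\otimes2}$. On pairs that are regular before and after the exchange, it fixes $\ell_x$ and interchanges $\ell_y$ and $\ell_y'$. By Lemma 3,
$$\operatorname{Cov}_\mu(\ell_x,\ell_y)=\mu^{\otimes2}\big(\ell_x(\ell_y-\ell'_y);\mathcal N\big)+O(n^{-20}).$$
Only $O(n^2)$ sites are visited by regular paths. With superscripts labelling replicas, we obtain
$$\sum_{x,y}\operatorname{Cov}_\mu(\ell_x,\ell_y)^2\le2\mu^{\otimes4}\Big(\mathbf 1_{\mathcal N}(\gamma^1,\gamma^2)\,R_j^{13}\big(R_{j'}^{13}+R_{j'}^{14}+R_{j'}^{23}+R_{j'}^{24}\big)\Big)+o(1).$$
By Hölder's inequality and Lemmas 7 and 10, the mean of this is $o(L)$. ∎

## 5. Proof of Theorem 4

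Let $\mathcal G$ be generated by $\mathcal E$ and the values of $v$ outside $\mathcal E$. The Efron–Stein inequality gives
$$\operatorname{Var}(f\mid\mathcal G)\le\sigma^2\sum_{y\in\mathcal E}\mathbb E\Big[\sup_{v_y}|\partial_yf|^2\Bigm|\mathcal G\Big].\tag{11}$$

### The subcritical case, and tightness

Put $\bar q_j=\sup_{x\in\Sigma_j}q_x$. Given $\mathcal G$, the variables $F(v)$ and $F(v')$ are i.i.d. So (3), (11) and Lemma 7 give
$$\mathbb E\Lambda^2\le C\,\mathbb EV\le C\beta^2g\sum_j\bar q_j.\tag{12}$$
If $d\ge3$ or $\alpha<8$, then $N=1$ and $\beta^2g\to0$, so $\Lambda\to0$.

Suppose now that $d=2$, $\alpha\ge8$, and $q(k)\le Mk^{8/\alpha-1}$ for $k\ge m$. For $j\ge2$ we have $\bar q_j\le CMN^{-1}((j-1)/N)^{8/\alpha-1}$. Hence every set $\mathcal J$ of slab indices satisfies
$$\sum_{j\in\mathcal J}\bar q_j\le CM\big((|\mathcal J|/N)^{8/\alpha}+m^{8/\alpha-1}\big).\tag{13}$$
We can take $M=o(1)$ in the subcritical case and $M=O(1)$ in the critical case. So (12) proves statement 1 and the tightness in statement 2.

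### Linearisation

**Lemma 12.** Let $d=2$ and $\alpha>8$. Let $(q_x)$ be any probabilities satisfying (13) with $M$ fixed. Put $\hat\mu_x=\mathbb E[\mu_x\mid\mathcal G]$ and $\hat V=\sigma^2\sum_{x\in\mathcal E}\hat\mu_x^2$. Then, in probability,
$$F-\mathbb E[F\mid\mathcal G]-\sum_{x\in\mathcal E}\hat\mu_x\omega_x\to0,\qquad\hat V-V\to0.$$

*Proof.* By (12), $\mathbb EV=O(1)$. Apply (11) to each $\mu_x$. Since $\Gamma_{xx}\le C\mu_x$,
$$\sigma^2\,\mathbb E\sum_{x\in\mathcal E}(\mu_x-\hat\mu_x)^2\le C\sigma^2\,\mathbb EV+\sigma^4\sum_{x\ne y}q_xq_y\,\mathbb E\Gamma_{xy}^2.\tag{14}$$
By Lemma 11 and (13), the pairs of slabs with $|j-j'|\ge\delta N$ contribute $o(1)$. The other pairs contribute $O(\delta^{8/\alpha})+o(1)$. As $\delta$ is arbitrary, (14) tends to $0$.

Now apply (11) to $F-\sum_{x\in\mathcal E}\hat\mu_x\omega_x$, whose derivative in $v_x$ is $\mu_x-\hat\mu_x$. By (3), its expected conditional variance is at most twice (14) plus $C\varepsilon^2\,\mathbb EV$. This proves the first claim.

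Given $v$, the variable $\sigma^2\sum_{x\in\mathcal E}\mu_x^2$ has mean $V$ and variance at most $C\sigma^2V$. Together with (14), this proves the second claim. ∎

### The critical case, $\alpha>8$

Here $q_x\ge c/N$ on $\Sigma_{\rm mid}$. By (10) and (12), $V$ is tight in $(0,\infty)$. Lemma 12, applied to $v$ and to $v'$, gives
$$\Lambda=\sum_{x\in\mathcal E}\hat\mu_x(v_x-v'_x)+o_{\mathbb P}(1).$$
Given $\mathcal G$, the summands are independent, centred and $O(\varepsilon)$, with total variance $2\hat V$. The conditional characteristic function of the sum is therefore $\exp(-s^2\hat V(1+O(\varepsilon)))$. Thus $\mathbb Ee^{is\Lambda}-\mathbb Ee^{-s^2V}\to0$, which gives the stated form of the limits.

### The supercritical case

Fix $M$. For large $n$ we have $q_x\ge M/N$ on $\Sigma_{\rm mid}$. Thin $\mathcal E$ to a set $\mathcal E_0$ with inclusion probabilities $(M/N)\mathbf 1_{\Sigma_{\rm mid}}$. These satisfy (13), so Lemma 12 applies to $\mathcal E_0$.

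Condition on $\mathcal E$, $\mathcal E_0$, $v'$ and the values of $v$ outside $\mathcal E_0$. The values of $v$ on $\mathcal E_0$ remain i.i.d. Up to $o_{\mathbb P}(1)$, the variable $\Lambda$ is a conditionally constant term plus $\sum_{x\in\mathcal E_0}\hat\mu_x\omega_x$. The Berry–Esseen inequality gives
$$\mathbb P(|\Lambda|\le K)\le\mathbb E\min\big(1,\ C(K+1)\hat V^{-1/2}\big)+o(1),$$
where
$$\hat V=\frac{M\sigma^2}{N}\sum_{x\in\Sigma_{\rm mid}}\mu_x^2+o_{\mathbb P}(1).$$
By (10), the bound tends to $0$ as $n\to\infty$ and then $M\to\infty$.

### The critical case, $\alpha=8$

Now $N=O(1)$, and $q_x\ge c$ on $\Sigma_{\rm mid}$. Put $\Phi=e^{F(v)}/\mathbb E\mathcal Z$ and $\Phi'=e^{F(v')}/\mathbb E\mathcal Z$. Both are bounded in $L^4$ by Lemma 7. If $\Lambda\to0$ in probability along a subsequence, then $\|\Phi-\Phi'\|_2\to0$ along it. We show that this is impossible.

By (6), on each orbit containing a regular path, $\pi(\gamma(k))$ has bounded mean and variance under $\mathbf P$. So for a large constant $K$, the set $T=\{x\in\Sigma_{\rm mid}:|\pi(x)|\le K\}$ satisfies $\mathbf E[\ell(T);\text{regular}]\ge cn$.

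Let $\Xi=\sum_{x\in T\cap\mathcal E}\omega_x$. Since $\operatorname{Cov}(v_x,e^{lv_x})\ge l\sigma^2$ for $l\ge0$,
$$\mathbb E[\Phi\,\Xi]\ge c\beta^2n,\qquad\mathbb E[\Phi'\,\Xi]=0,\qquad\mathbb E\Xi^2\le C\beta^2n^{3/2}.$$
Therefore $\|\Phi-\Phi'\|_2\ge c\beta n^{1/4}\ge c$. This completes the proof of Theorem 4. ∎

## 6. From the Anderson model to the polymer

### 6.1 The maximiser

Almost surely $\xi(x)=o(|x|)$, and the set $\Omega$ of maximisers of $\Psi$ is $\{Z\}$ or $\{Z,Z^*\}$. Write $n=|Z|$ and $h=\xi(Z)$. Let $\mathcal A_\delta$ be the event that:

- $\Psi(Z)\ge\delta$ and $\min_i|Z_i|\ge\delta r$;
- $\Psi(x)\le\Psi(Z)-\delta$ for all $x\notin\Omega$;
- $\xi(x)/a\le|x|/(2r)+1/\delta$ for all $x$.

We claim that $\lim_{\delta\to0}\liminf_{t\to\infty}\mathbb P(\mathcal A_\delta)=1$. For fixed $s>0$ and large $t$,
$$\mathbb P(\Psi(x)>s)=r^{-d}(s+|x|/r)^{-\alpha}.$$
Independence on $\{x_1>0\}$ gives $\mathbb P(\Psi(Z)<s)\le\exp(-cs^{d-\alpha})$. Among the sites with $\Psi>s/2$, the expected number with $\min_i|x_i|<\delta r$ is $O_s(\delta)$. So is the expected number of pairs with $0<|\Psi(x)-\Psi(y)|<\delta$. The third condition fails with probability $O(\delta^{\alpha-d})$. Letting $\delta\to0$ and then $s\to0$ proves the claim.

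It therefore suffices to prove each estimate below on $\mathcal A_\delta$, with constants depending on $\delta$. On this event $n\asymp r$ and $h\asymp a$.

We will use the following consequence of independence.

**(I)** Given $Z$, $\xi(Z)$ and $\xi(Z^*)$, the other pairs $\{x,x^*\}$ are independent, and each is conditioned on $\Psi<\Psi(Z)$ at both its sites. When $\Psi(Z)\ge\delta$, each of these conditions has probability $1-O(r^{-d})$.

The pair $\{Z,Z^*\}$ is determined by the maxima of $\xi$ over pairs. Given these maxima, it is duplicated with probability
$$\frac{1-q(n)}{1-q(n)+2q(n)(1-h^{-\alpha})}\to\frac p{2-p}.$$
By (I), the other sites of $B(Z,\rho)$ are then all duplicated with probability tending to $p^{|B(0,\rho)|-1}$. This gives the limit of $\mathbb P(\mathcal D_t)$.

### 6.2 Localisation

A path $\gamma$ of length $k$ from the origin contributes
$$\int_{s_0+\dots+s_k=t}\exp\Big(\sum_is_i\xi(\gamma_i)\Big)\,ds_0\cdots ds_{k-1}$$
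to $e^{2dt}u(t,\gamma_k)$, where all $s_i\ge0$. Restricting to $s_i\le1/h$ for $i<n$ shows that a shortest path to a point of $\Omega$ contributes at least
$$e^{th}(2h)^{-n}=\exp\big(ta\Psi(Z)-O(r)\big).\tag{15}$$

Call a path *relevant* if it visits $\Omega$ and has length at most $n+\delta r/2$. On any other path of length $k$, the maximal potential $M$ satisfies both
$$M/a\le k/r+\Psi(Z)-\delta/2\qquad\text{and}\qquad M/a\le k/(2r)+1/\delta .$$
Let $\tau=\log\log a/\log a$. Averaging the two bounds with weights $1-4\tau$ and $4\tau$ gives
$$M/a\le(1-2\tau)k/r+\Psi(Z)-\delta/3.$$
Such a path contributes at most $e^{tM}t^k/k!$. There are $(2d)^k$ paths of length $k$, and
$$(2dt)^k/k!\le e^{2dr}(t/r)^k=\exp\big(2dr-ta(1-\tau)k/r\big).$$
So the irrelevant paths contribute at most $e^{2dr+ta(\Psi(Z)-\delta/3)}\sum_k(\log a)^{-k}$. Since $r=o(ta)$, this is negligible compared with (15).

Fix $z\in\Omega$. Since $|z-z^*|\ge2\delta r$, a relevant path that visits $z$ avoids $B(z^*,\rho)$. Let
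$$D_z=B(0,n+\delta r/2)\setminus(\Omega\setminus\{z\}).$$
On $D_z\setminus\{z\}$ we have $\xi\le h-\delta a/2$.

Let $\mathsf A$ be the adjacency operator of $\mathbb Z^d$, and let $H$ be the restriction of $\mathsf A+\xi$ to $D_z$. Let $\lambda\in[h,h+2d]$ be its top eigenvalue, and $\phi$ its positive eigenvector with $\phi(z)=1$. Iterating the eigenvalue equation gives
$$\phi(x)\le(C/a)^{|x-z|}\ \text{ on }D_z,\qquad\phi(x)\ge\lambda^{-|x-z|}\ \text{ on }B(z,\rho).\tag{16}$$
In particular $\|\phi\|_1$ and $\|\phi\|_2$ tend to $1$. For all $s\ge0$, the spectral theorem and the bound $\mathbf 1_{\{z\}}\le\phi$ give
$$e^{s\lambda}/\|\phi\|_2^2\le e^{sH}(z,z)\le\sum_xe^{sH}(z,x)\le e^{s\lambda}\|\phi\|_1.\tag{17}$$

Decompose paths at their first visit to $z$. The paths in $D_z$ that visit $z$ and end at $x$ contribute $\int_0^tf(s)e^{(t-s)H}(z,x)\,ds$. Here $f\ge0$ has Laplace transform
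$$G(\lambda')=\int_0^\infty f(s)e^{-\lambda's}\,ds=\sum_\gamma\prod_{i<|\gamma|}\frac1{\lambda'-\xi(\gamma_i)},$$
and the sum is over paths in $D_z$ from $0$ that stop on first reaching $z$.

For $\lambda'\in[h,h+2d]$ we have $G(\lambda')\ge(Ca)^{-n}$, while the paths of length $k$ contribute at most $(C/a)^k$. The mean length under these weights is thus $O(n)$, and
$$0\le-(\log G)'(\lambda')\le Cn/a=o(t).\tag{18}$$
The middle term is the mean of the probability density $f(s)e^{-\lambda's}/G(\lambda')$. By Markov's inequality, $\int_0^tf(s)e^{-\lambda s}\,ds\sim G(\lambda)$. With (17), we obtain, uniformly on $\mathcal A_\delta$,
$$u(t,z)\sim e^{t(\lambda-2d)}G(\lambda),\qquad U(t)\sim\sum_{x\in\Omega}u(t,x).\tag{19}$$
This proves the first assertion of Theorem 1.

### 6.3 Outside $\mathcal D_t$

If $\Omega=\{Z\}$, then $\Lambda_t\to\infty$ by (19).

Otherwise, put $z=Z$. Outside $\mathcal D_t$, some $y\in B(z,\rho)\setminus\{z\}$ is not duplicated. Fix the offset $y-z$. Condition on $Z$, on non-duplication at $y$, and on all values of the potential except $\xi(y)$. By (I), $\xi(y)$ has a bounded density.

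The values of $\xi(y)$ compatible with $\mathcal A_\delta$ form an interval. On it, (16) gives
$$\partial\lambda/\partial\xi(y)=\phi(y)^2/\|\phi\|_2^2\ge ca^{-2\rho}.$$
For fixed $\lambda'$, the quantity $G(\lambda')$ increases with $\xi(y)$. So by (18), the derivative of $t\lambda+\log G(\lambda)$ in $\xi(y)$ is at least $cta^{-2\rho}\ge c\log a$.

On the other hand, $u(t,z^*)$ is asymptotic to the contribution of the relevant paths ending at $z^*$, and these avoid $y$. Thus $|\Lambda_t|\le K$ confines $\xi(y)$ to an interval of length $O((K+1)/\log a)$. Summing over the finitely many offsets proves that $\mathbb P(\mathcal D_t^c,\ |\Lambda_t|\le K)\to0$.

### 6.4 Replacing the eigenvalue

Put $z=Z$. Let $\lambda_0$ be the top eigenvalue of $\mathsf A+\xi\mathbf 1_{B(z,\rho)}$ restricted to $B(z,\rho+1)$. It is $\mathcal H_t$-measurable, and $h\le\lambda_0\le\lambda$. Using the restriction of $\phi$ as a test function, (16) and (I) give
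$$\lambda-\lambda_0\le C\sum_{y\in D_z,\ |y-z|>\rho}\xi(y)(C/a)^{2|y-z|}=O_{\mathbb P}(a^{-2\rho-2})=o_{\mathbb P}(1/t).$$
The last step uses $2\rho+2>\alpha/d-1$. By (18) and (19),
$$\log u(t,z)=t(\lambda_0-2d)+\log G(\lambda_0)+o_{\mathbb P}(1).\tag{20}$$

### 6.5 Coupling with the polymer

Changing the signs of coordinates preserves the model, so we may assume that $z$ has positive coordinates. Put $\beta=1/\lambda_0$. On $\mathcal A_\delta$, condition (1) holds with $c_0=c_0(\delta)$.

Let $\kappa=1/(2\alpha)$, and let $\mathcal T$ be the set of sites within $\ell^\infty$ distance $n^{1-\kappa/3}$ of the segment $[0,z]$. Then $\mathcal T\subset D_z$ and $|\mathcal T|\le Cn^{d-\kappa/3}=o(r^d)$.

By (I), we can construct fields $(\zeta,\zeta')$ that, given $\mathcal H_t$, have exactly the law of Section 2, and that with high probability agree with $(\xi(x),\xi(x^*))$ on
$$\mathcal T'=\{x\in\mathcal T:x_1>0,\ \operatorname{lev}(x)\ge m,\ |x-z|>\rho\}.$$

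Two further properties hold with high probability.

- We have $\beta\xi\le\varepsilon$ on $\mathcal T\setminus\{z\}$. By (I), this fails with probability $O(n^{-\kappa/3}\varepsilon^{-\alpha})=O(n^{-\kappa/12})$.
- The sum of $\beta(\xi+\zeta)$ over any $2n$ sites of $B(0,2n)$ is at most $n^{1-\kappa}$. To see this, put $s=n^{(d-1)/\alpha}$. The values below $s$ sum to $O(ns)$. All the values above $s$ in the ball sum to $O_{\mathbb P}(n^ds^{1-\alpha})=O_{\mathbb P}(ns)$. Finally, $\beta ns\asymp n^{1-2\kappa}$.

Let $\tilde v=\psi(\xi)$ on $\mathcal T$ and $\tilde v=\psi(\zeta)$ elsewhere. We claim that paths leaving $\mathcal T$ are negligible in both $G(\lambda_0)$ and $\mathcal Z(\tilde v)$.

Let $\mathcal M$ be the number of shortest paths from $0$ to $z$. Both sums are at least $\mathcal M\beta^n$, and paths longer than $2n$ contribute $o(\beta^n)$ to each. A path of length $n+j\le2n$ makes at most $j$ repeated visits. By the second property, its weight in either sum is at most
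$$\beta^n(C\beta)^je^{Cn^{1-\kappa}}.$$
There are at most $\mathcal M\binom{n+j}j(2d)^j$ such paths, since the steps of each contain those of a shortest path as a subsequence. By Hoeffding's inequality for sampling without replacement, the fraction that leave $\mathcal T$ is at most $Cn\exp(-cn^{1-2\kappa/3})$. Summing over $j$, their total weight is at most
$$\mathcal M\beta^n\cdot Cn\,(1-C\beta)^{-n-1}\exp\big(Cn^{1-\kappa}-cn^{1-2\kappa/3}\big)=o(\mathcal M\beta^n),$$
because $\beta n\le n^{1-\kappa}$. This proves the claim.

By the first property, paths in $\mathcal T$ that stop on first reaching $z$ have the same weight in both sums. Allowing returns to $z$ changes $\mathcal Z(\tilde v)$ by a factor $1+O(\beta^2)$. With Lemma 3, we conclude that
$$G(\lambda_0)\sim\mathcal Z(\tilde v)\sim e^{F(\tilde v)}.$$

The fields $\tilde v$ and $v=\psi(\zeta)$ differ only on $\mathcal T\setminus\mathcal T'$. By (R1) and (R2), a regular path spends $O(m)$ steps there. Hence $F(\tilde v)=F(v)+O(\varepsilon m)$, and (20) becomes
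$$\log u(t,Z)=t(\lambda_0-2d)+F(v)+o_{\mathbb P}(1).\tag{21}$$

### 6.6 Conclusion

*Proof of Theorem 1.* Only statements 1–3 remain. On $\mathcal D_t$, apply the same argument to the potential $x\mapsto\xi(x^*)$. It has the same $\lambda_0$, so (21) holds for $u(t,Z^*)$ with $v'$ in place of $v$. Therefore
$$\Lambda_t=F(v)-F(v')+o_{\mathbb P}(1)\qquad\text{on }\mathcal D_t .$$
The event $\mathcal D_t$ and the parameters $(z,\beta)$ are $\mathcal H_t$-measurable. Condition (1) holds with probability arbitrarily close to one when $c_0$ is small. Theorem 4 holds along every sequence satisfying (1), so its limits and tightness bounds are uniform over such parameters. For $\alpha=8$ in the critical case, it gives a uniform positive lower bound on $\mathbb E\min(|\Lambda|,1)$. Averaging over $\mathcal H_t$ proves statements 1–3. ∎

*Proof of Theorem 2.* Here $\Omega=\{Z\}$, so by (19) formula (21) holds for $\log U(t)$.

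If $d\ge3$ or $\alpha<8$, the Efron–Stein inequality and Lemma 7 give $\operatorname{Var}(F(v)\mid\mathcal H_t)\le C\beta^2g\to0$ whenever (1) holds. So we can take
$$Y_t=t(\lambda_0-2d)+\mathbb E[F(v)\mid\mathcal H_t],$$
which is a function of $Z$ and $\lambda_0$.

Now let $d=2$ and $\alpha\ge8$. Given $\mathcal H_t$, the variable $F(v')$ is an independent copy of $F(v)$ up to an error $O(\varepsilon m)$. If suitable $Y_t$ existed, then $F(v)-F(v')$ would tend to $0$ in probability. This contradicts Theorem 4. ∎
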